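\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{segno}[section]
\renewcommand{\thesegno}{\thesection.\arabic{segno}}
\newcommand{\seg}{\par\bigskip\refstepcounter{segno}\noindent\textbf{(\thesegno)}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{segstmt}[1]{\textbf{#1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{segno}
\renewcommand{\labelenumi}{\upshape(\arabic{enumi})}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ycal}{\mathcal{Y}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Specialization of $F$-Zips and Branches of Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
The $F$-zips of a given type are classified by the orbits of a reductive group on a variety $Z$. Wedhorn showed that one orbit lies in the closure of another if and only if a certain Bruhat inequality has a solution in a parabolic subgroup of the Weyl group.

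We show that there is then a least solution, which is found by iterating an explicit monotone map. This decides the closure relation in polynomial time for all reductive groups. The fixed points of such maps also describe the normalization of every orbit closure. We determine its orbits and their closure relation, and we give a positive formula for the number of branches of the orbit closure at each point. The results apply to Ekedahl--Oort strata.

\section*{Introduction}

If the Hodge spectral sequence of a smooth proper variety in characteristic $p$ degenerates, its de Rham cohomology is an $F$-zip in the sense of Moonen and Wedhorn \cite{MW}. To classify these objects, they attach a $G$-variety $Z=Z_{G,J}$ to a connected reductive group $G$ over $\FF_q$ and a set $J$ of simple reflections in its Weyl group $W$. The case of $F$-zips is $G=\mathrm{GL}_n$. The orbits $Z^x$ are indexed by the set ${}^JW$ of shortest representatives of $W_J\backslash W$. The main theorem of \cite{We} states that, for $x,w\in{}^JW$,
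\[
Z^x\subset\overline{Z^w}\iff ux\delta(u)^{-1}\le w\ \text{ for some }u\in W_J. \tag{$*$}
\]
Here $\delta\colon W_J\to W_K$ is an isomorphism induced by Frobenius, see \eqref{groups}. We call such a $u$ a \emph{witness} for $(x,w)$. The criterion does not say how to find a witness, short of searching through $W_J$. Nor does it say in how many ways $Z^w$ approaches $Z^x$. We answer both questions, with no restriction on $G$, $J$ or $q$.

Let $w=s_1\cdots s_r$ be a reduced decomposition of any element of $W$, and let $y\in W$. For $i=1,\dots,r$ in turn, replace $y$ by $s_iy$ if this is shorter. Call the result $m(w,y)$. Adjoin a greatest element $\infty$ to $W_J$, and for $x\in{}^JW$ define a self-map of $W_J\cup\{\infty\}$ by
\[
\gamma_{x,w}(u)=
\begin{cases}
\delta^{-1}\bigl(m(w,ux)\bigr)&\text{if $u\in W_J$ and $m(w,ux)\in W_K$,}\\
\infty&\text{otherwise.}
\end{cases}
\]
This map preserves the Bruhat order. Let $N$ be the length of the longest element $w_{0,J}$ of $W_J$. If $u$ and $\gamma_{x,w}(u)$ are comparable, the iterates $\gamma_{x,w}^n(u)$ are constant for $n\ge N+1$, and we denote their limit by $\gamma^\infty_{x,w}(u)$.

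\begin{stmt}{Theorem 1}
For $x,w\in{}^JW$ the following assertions are equivalent:
\begin{enumerate}
\item $Z^x\subset\overline{Z^w}$.
\item $\gamma_{x,w}^{N+1}(1)\ne\infty$.
\end{enumerate}
In this case $\gamma_{x,w}^{N+1}(1)$ is a witness, and it lies below every witness in the Bruhat order.
\end{stmt}

The element in Theorem 1 is the least member of the set $\Fix(x,w)$ of fixed points of $\gamma_{x,w}$ in $W_J$. Our main result gives a geometric meaning to the other fixed points. For $x\in{}^JW$ let $J_x$ be the largest subset $J'\subset J$ with $x\delta(J')x^{-1}=J'$, and put $\hat x=w_{0,J_x}x$. Write $u\in W_J$ as $u'u''$ with $u'$ shortest in $uW_{J_x}$, and put $e_x(u)=\ell(u'')$. The \emph{branches} of a variety at a point are the points of the normalization above it.

\begin{stmt}{Theorem 2}
Let $x,w\in{}^JW$, and let $\widetilde Z^w$ be the normalization of $\overline{Z^w}$.
\begin{enumerate}
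\item The number of points of $\widetilde Z^w$ above a point of $Z^x$ is
\[
b_{x,w}(q)=\sum_{u\in\Fix(x,\hat w)}q^{e_x(u)}.
\]
\item The $G$-orbits of $\widetilde Z^w$ above $Z^x$ are in bijection with the $u\in\Fix(x,\hat w)$ such that $e_x(u)=0$. Denote them by $O(x,u)$.
\item Let $O(x',u')$ be any orbit of $\widetilde Z^w$ and put $y=u'x'\delta(u')^{-1}$. Then
\[
O(x,u)\subset\overline{O(x',u')}\iff
\gamma_{x,\hat w}^\infty\bigl(\gamma_{x,y}^\infty(u)\bigr)=u .
\]
\end{enumerate}
\end{stmt}

Thus $(*)$ describes when $b_{x,w}$ is nonzero, and for the open orbit $Z^w$ part (3) is the closure relation on $Z$ itself. The ordered set of orbits of $\widetilde Z^w$ does not depend on $q$. We also obtain a polynomial-time test for $\overline{Z^w}$ to be unibranch along $Z^x$, see \eqref{unibranch}.

\begin{stmt}{Corollary}
Let $S$ be the geometric special fibre of a Shimura variety of Hodge type with hyperspecial level at $p>2$, and let $S^w$, $w\in{}^JW$, be its Ekedahl--Oort strata. A point of $S^x$ lies in $\overline{S^w}$ if and only if $\gamma_{x,w}^{N+1}(1)\neq\infty$, and $\overline{S^w}$ then has exactly $b_{x,w}(p)$ branches there.
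\end{stmt}

For principally polarized abelian varieties of dimension $g$, the search through $g!$ permutations is replaced by at most $\binom g2+1$ evaluations of $\gamma_{x,w}$.

The linear analogue of $(*)$ is due to He \cite{He}. Pink, Wedhorn and Ziegler \cite{PWZ} extended $(*)$ to all algebraic zip data, and Viehmann \cite{Vi} proved a version for loop groups. These criteria all ask for the existence of a witness. We use the flag spaces of Ekedahl and van der Geer \cite{EG} and of Goldring and Koskivirta \cite{GK}. Koskivirta \cite{Ko} showed that the normalization of an orbit closure is the Stein factorization of a closed flag stratum. We follow this idea, and the new step is to find the connected components of all fibres. Koskivirta, La Porta and Reppen \cite{KLR} give criteria for the normality of unions of strata, which are complete when $Z^x$ has codimension one in $\overline{Z^w}$, and \cite{KL} turns that case into an algorithm. Theorem 2 holds in every codimension. It does not decide whether a unibranch closure is normal.

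Section 1 treats the map $\gamma_{x,w}$ for arbitrary Coxeter groups and proves Theorem 1. The flag spaces are introduced in Section 2. In Section 3 we determine the components of their fibres by means of \'etale cohomology with $\FF_p$-coefficients. Theorem 2 is proved in Section 4, and the last section contains the corollary and an example.

\section{A monotone map on $W_J$}

\seg\label{coxeter}
In this section $(W,I)$ is any Coxeter system, $J$ and $K$ are subsets of $I$ with $W_J$ finite, and $\delta\colon W_J\to W_K$ is an isomorphism with $\delta(J)=K$. Put $N=\ell(w_{0,J})$.

The Demazure product $a*b$ is the greatest element of $\{a'b'\mid a'\le a,\ b'\le b\}$. It is associative and monotone in each variable. It equals $ab$ if $\ell(ab)=\ell(a)+\ell(b)$, so $u*x=ux$ for $u\in W_J$ and $x\in{}^JW$. For $s\in I$ we have $s*v=\max(v,sv)$, and the lifting property of the Bruhat order says
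\begin{equation}\label{lifting}
y\le s*v\iff\min(y,sy)\le v.
\end{equation}

\seg
Define $m(w,y)$ as in the introduction. Repeated use of \eqref{lifting} gives
\begin{equation}\label{adjm}
y\le w*v\iff m(w,y)\le v\qquad\text{for all }v\in W.
\end{equation}
Hence $m(w,y)$ is independent of the reduced decomposition, increasing in $y$ and decreasing in $w$. The construction also shows that
\begin{equation}\label{factor}
y=y'\cdot m(w,y)\quad\text{with}\quad y'\le w,\quad \ell(y)=\ell(y')+\ell(m(w,y)).
\end{equation}
So $m(w,y)$ is the least element of $\{a^{-1}y\mid a\le w\}$. The existence of this minimum is well known, see \cite{He}.

\seg\label{gamma}
Fix $x\in{}^JW$ and $w\in W$, and write $\gamma=\gamma_{x,w}$. Witnesses for $(x,w)$ are defined by the inequality in $(*)$. Every element below an element of $W_K$ lies in $W_K$. Therefore $\gamma$ is monotone, and for $u,v\in W_J$ we have
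\begin{equation}\label{adjgamma}
\gamma(u)\le v\iff ux\le w*\delta(v).
\end{equation}
In particular every witness $v$ satisfies $\gamma(v)\le v$. Conversely, \eqref{factor} shows that every $u\in\Fix(x,w)$ is a witness and that
\begin{equation}\label{samelength}
\ell(ux\delta(u)^{-1})=\ell(x).
\end{equation}
If $u$ and $\gamma(u)$ are comparable, the sequence $\gamma^n(u)$ is monotone. A chain in $W_J\cup\{\infty\}$ has at most $N+1$ steps, so the sequence is constant for $n\ge N+1$.

\seg\label{least}
\begin{segstmt}{Proposition}
There is a witness for $(x,w)$ if and only if $\gamma^\infty(1)\ne\infty$. In this case $\gamma^\infty(1)$ is the least witness and the least element of $\Fix(x,w)$.
\end{segstmt}

\begin{proof}
The limit exists because $1\le\gamma(1)$. If it is not $\infty$, it lies in $\Fix(x,w)$ and is a witness. If $v$ is any witness, then $\gamma^n(1)\le\gamma^n(v)\le v$ for all $n$.
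\end{proof}

Together with $(*)$, recalled in \eqref{zip}, this proves Theorem 1. As $W$ may be infinite, the proposition also applies to the order on the EKOR strata of \cite{HR}.

For example, let $W=S_4$, $J=K=\{s_2\}$, $x=s_1s_2$ and $w=s_3s_2s_1$. Then $\gamma(1)=\gamma(s_2)=s_2$. So $s_2$ is a witness, although $x\not\le w$.

\seg\label{maximum}
The following fact is known, see Oh and Richmond \cite{OR} and Marietti \cite{Ma}. We include a proof which computes the maximum in $\ell(y)$ steps.

\begin{stmt}{Lemma}
Let $x\in{}^JW$ and $y\in W$ with $x\le y$. There is an $M(x,y)\in W_J$ such that, for $v\in W_J$, we have $vx\le y$ if and only if $v\le M(x,y)$.
\end{stmt}

\begin{proof}
For $y=1$ take $M(x,y)=1$. Otherwise choose $s\in I$ with $ys<y$. By the mirror image of \eqref{lifting}, $vx\le y$ is equivalent to $\min(vx,vxs)\le ys$. We use induction on $\ell(y)$.

If $xs\in{}^JW$, this minimum is $vx'$ with $x'=\min(x,xs)$, and we take $M(x,y)=M(x',ys)$. If not, then $xs=tx$ for some $t\in J$ by Deodhar's lemma. The minimum is then $\min(v,vt)x$, and we take $M(x,y)=M(x,ys)*t$.
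\end{proof}

\seg\label{beta}
Keep the notation of \eqref{gamma}. For $v\in W_J$ with $\gamma(1)\le v$ put $\beta(v)=M(x,w*\delta(v))$. The map $\beta$ is monotone, and
\begin{equation}\label{adjbeta}
\gamma(u)\le v\iff u\le\beta(v).
\end{equation}
Let $u\in\Fix(x,w)$. Then $u\le\beta(u)$, so the sequence $\beta^n(u)$ increases to a limit $u^+$ with $\beta(u^+)=u^+$. By \eqref{adjbeta}, $v\le u^+$ implies $\gamma^n(v)\le u$ for large $n$. Hence
\begin{equation}\label{basin}
u\le v\le u^+\ \Longrightarrow\ \gamma^n(v)=u\quad\text{for large }n.
\end{equation}

Suppose that $\Fix(x,w)$ is not empty. By induction, all $\beta^n(w_{0,J})$ are defined and lie above every element of $\Fix(x,w)$. They decrease to $v=\beta^N(w_{0,J})$, and $\beta(v)=v$ gives $\gamma(v)\le v$. Thus $\gamma^\infty(v)$ is the greatest element of $\Fix(x,w)$.

\section{Flag spaces}

\seg\label{groups}
Let $G$ be a connected reductive group over $\FF_q$ with Frobenius $F$. All varieties are over $k=\overline{\FF}_q$, and $p$ is the characteristic. Choose a maximal torus and a Borel subgroup $T\subset B$ defined over $\FF_q$. They determine the Weyl group $(W,I)$, the roots $\Phi\supset\Phi^+$, the height function $\hgt$, the root groups $U_\alpha$ and the unipotent radical $U$ of $B$. For $y\in W$ choose a representative $\dot y$ and put $\Inv(y)=\{\alpha\in\Phi^+\mid y\alpha<0\}$.

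For $J\subset I$ let $P_J\supset B$ be the standard parabolic subgroup, $L_J\supset T$ its Levi subgroup, $\Phi_J$ the root system of $L_J$, and $U_J=U\cap L_J$. We fix $J$, not necessarily $F$-stable, and put
\[
z=w_0w_{0,F(J)},\qquad K=zF(J)z^{-1},\qquad \varphi(g)=\dot zF(g)\dot z^{-1}.
\]
Then $\varphi(T)=T$, $\varphi(L_J)=L_K$ and $\varphi(U_J)=U_K$. We write $\delta$ for the induced isomorphism $W_J\to W_K$, $u\mapsto zF(u)z^{-1}$, and also for the linear permutation of $\Phi$ with $\varphi(U_\alpha)=U_{\delta(\alpha)}$. It maps the simple roots of $\Phi_J$ to those of $\Phi_K$.

\seg\label{zip}
The points of $Z$ are the triples $(P,Q,[g])$, where $P$ and $Q$ are parabolic subgroups of types $J$ and $K$, with unipotent radicals $U_P$ and $U_Q$, and $[g]\in U_Q\backslash G/F(U_P)$ is such that $Q$ is opposite to ${}^gF(P)$. An element $h\in G$ sends this triple to $({}^hP,{}^hQ,[hgF(h)^{-1}])$.

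It is convenient to work with the group
\[
E=\{(a,b)\in P_J\times P_K\mid \varphi(\bar a)=\bar b\},
\]
where the bars denote Levi components. It acts on $G$ by $(a,b)\cdot h=ahb^{-1}$. The map $h\mapsto(P_J,{}^hP_K,[h\dot z])$ identifies $G/U_{P_K}$ with the fibre of $Z\to G/P_J$ over the base point, and it induces an isomorphism of stacks $[E\backslash G]\cong[G\backslash Z]$, see \cite[Section 12]{PWZ}. The orbit $Z^x$ corresponds to $G^x=E\cdot\dot x$. Normalization commutes with smooth base change, so it suffices to prove Theorem 2 for the action of $E$ on $G$.

We use the following results of \cite{PWZ} (Theorems 7.5, 5.11, 6.2 and 8.1, for the frame $(B,T,1)$).
\begin{enumerate}
\item The $G^x$, $x\in{}^JW$, are the distinct $E$-orbits, and $\dim G^x=\dim P_J+\ell(x)$.
\item $G^x\subset\overline{G^w}$ if and only if $(x,w)$ has a witness.
\item Put $\Theta_x(g)=\dot x\varphi(g)\dot x^{-1}$ and $H_x=\{h\in L_{J_x}\mid\Theta_x(h)=h\}$. The reduced stabilizer of $\dot x$ in $E$ is the semidirect product of a connected unipotent normal subgroup and the finite group $\{(h,\varphi(h))\mid h\in H_x\}$.
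\end{enumerate}

\seg\label{roots}
Let $x\in{}^JW$. The Frobenius endomorphism $\Theta_x$ permutes the root groups according to $\theta_x(\alpha)=x\delta(\alpha)$. Since $x^{-1}\Phi_J^+\subset\Phi^+$, the map $\theta_x$ permutes the simple roots of $\Phi_{J_x}$, and
\begin{equation}\label{height}
\hgt(x^{-1}\alpha)\ge\hgt(\alpha)\qquad\text{for }\alpha\in\Phi_J^+.
\end{equation}

\begin{stmt}{Lemma}
\begin{enumerate}
\item Every $\theta_x$-stable subset $R\subset\Phi_J^+$ is contained in $\Phi_{J_x}$.
\item Let $w\in W$ and $u\in\Fix(x,w)$. Then $\Inv(u)\cap\Phi_{J_x}$ is the largest $\theta_x$-stable subset of $\Inv(u)$. It has $e_x(u)$ elements.
\end{enumerate}
\end{stmt}

\begin{proof}
(1) We have $x^{-1}R=\delta(R)$, and $\delta$ preserves heights on $\Phi_J$. Summing over $R$, we see that \eqref{height} is an equality for all $\alpha\in R$. So $x^{-1}$ maps the simple roots occurring in elements of $R$ to simple roots, namely to those occurring in elements of $\delta(R)$. The corresponding subset $J'\subset J$ satisfies $x^{-1}J'x=\delta(J')$, whence $J'\subset J_x$.

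(2) By \eqref{factor} we have $ux=y'\delta(u)$ with lengths adding. Hence $\delta(\Inv(u))=\Inv(\delta(u))\subset\Inv(ux)$, that is, $u\theta_x(\alpha)<0$ for $\alpha\in\Inv(u)$. As $\theta_x$ preserves $\Phi_{J_x}^+$, it preserves $\Inv(u)\cap\Phi_{J_x}$. This set is the largest stable one by (1). It equals $\Inv(u'')$, where $u=u'u''$ is the decomposition defining $e_x(u)$.
\end{proof}

\seg\label{hat}
\begin{segstmt}{Lemma}
Let $x,w\in{}^JW$.
\begin{enumerate}
\item $\Fix(x,\hat w)=\Fix(x,w)\cap{}^{J_w}W$.
\item $\Fix(x,\hat w)\ne\emptyset$ if and only if $G^x\subset\overline{G^w}$.
\item $\Fix(w,\hat w)=\{1\}$.
\end{enumerate}
\end{segstmt}

\begin{proof}
(1) Put $a=w_{0,J_w}$. Then $\hat w=aw=w\delta(a)$ with lengths adding, so
\[
m(\hat w,y)=m(w,m(a,y))=m(\delta(a),m(w,y)).
\]
By \eqref{adjm} and \eqref{factor}, $m(a,y)$ is the shortest element of $W_{J_w}y$, and likewise for $\delta(a)$. The last expression therefore shows that $\Fix(x,\hat w)\subset{}^{J_w}W$. The middle one shows that $\gamma_{x,\hat w}$ and $\gamma_{x,w}$ agree on $W_J\cap{}^{J_w}W$.

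(2) An element of $\Fix(x,\hat w)$ is a witness for $(x,w)$ by (1). A witness for $(x,w)$ is a witness for $(x,\hat w)$, and then \eqref{least} applies.

(3) By (2) the set is not empty. Let $u$ be an element. By (1) and \eqref{samelength} we have $uw=w\delta(u)$. For $\alpha\in\Inv(u)$ the root $w^{-1}\alpha$ is positive, while $\delta(u)w^{-1}\alpha=w^{-1}u\alpha$ is negative. Thus $w^{-1}\Inv(u)\subset\delta(\Inv(u))$, and $\Inv(u)$ is $\theta_w$-stable. By \eqref{roots} we get $u\in W_{J_w}$, and (1) forces $u=1$.
\end{proof}

\seg\label{flag}
For points of $G/B$ write $\pos(gB,hB)=y$ if $g^{-1}h\in ByB$. Recall that
\begin{equation}\label{product}
\overline{ByB}\cdot\overline{By'B}=\overline{B(y*y')B}.
\end{equation}
Hence $\pos(a,c)\le\pos(a,b)*\pos(b,c)$. Let $o\in G/B$ be the base point and put $X=P_J/B=L_J\cdot o$. For $w\in W$ define
\[
\Ycal_w=\{(h,go)\in G\times X\mid g\in L_J,\ g^{-1}h\varphi(g)\in\overline{BwB}\}.
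\]
This is a closed subvariety. It is stable under $E$, which acts on $X$ through $P_J$. The projection $\Ycal_w\to X$ is locally trivial with fibre $\overline{BwB}$, and Schubert varieties are normal \cite[Theorem 3.2.2]{BK}. So $\Ycal_w$ is irreducible and normal of dimension $\dim P_J+\ell(w)$.

The projection $\pi\colon\Ycal_w\to G$ is proper. For $x\in{}^JW$ its fibre over $\dot x$ is
\[
Y(x,w)=\{b\in X\mid\pos(b,f(b))\le w\},
\]
where $f\colon X\to G/B$ is given by $f(go)=\dot x\varphi(g)o$ for $g\in L_J$.

For $u\in W_J$ put $a_u=\dot u^{-1}o$ and $C_u=U_Ja_u$. The $C_u$ are the Schubert cells of $X$. For $b\in C_u$ we have
\begin{equation}\label{positions}
\pos(b,\dot xo)=ux,\qquad \pos(f(b),\dot xo)=\delta(u).
\end{equation}
Together with \eqref{adjgamma} this gives
\begin{equation}\label{meets}
Y(x,w)\cap C_u\ne\emptyset\ \Longrightarrow\ \gamma_{x,w}(u)\le u.
\end{equation}
Finally, $\pos(a_u,f(a_u))=ux\delta(u)^{-1}$. So $a_u\in Y(x,w)$ for every witness $u$.

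\section{Connected components of the fibres}

\seg\label{cohomology}
Write $H^*_c$ for \'etale cohomology with compact support and coefficients in $\FF_p$. Call a variety $S$ \emph{negligible} if $H_c^*(S)=0$. The Artin--Schreier sequence shows that $\mathbb P^1$ has the cohomology of a point. Besides the long exact sequence of a closed subvariety, we use three facts.
\begin{enumerate}
\item If $S'\to S$ is proper and each reduced fibre is a point or $\mathbb P^1$, then $H_c^*(S)\cong H_c^*(S')$. This is proper base change.
\item $\mathbb A^1\times S$ is negligible. This follows from (1) for $\mathbb P^1\times S\to S$.
\item If $\rho\colon S'\to S$ is a torsor under a finite $p$-group and $S$ is negligible, then so is $S'$. Indeed, $\rho_*\FF_p$ is an iterated extension of constant sheaves $\FF_p$.
\end{enumerate}

\seg\label{schubert}
Vanishing statements of the following kind appear, for affine Schubert varieties, in the work of Cass and P\'epin \cite{CP} and of Cass and Xu \cite{CX}.

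\begin{stmt}{Lemma}
Let $a,c\in G/B$, $y=\pos(a,c)$ and $v,w\in W$. Put
\[
D=\{b\in G/B\mid\pos(a,b)\le w,\ \pos(b,c)=v\}.
\]
If $v=m(w,y)$, then $D$ is a point. Otherwise $D$ is negligible.
\end{stmt}

\begin{proof}
We first show by induction on $\ell(w)$ that $H_c^*(D)$ is as claimed. This is clear for $w=1$. Otherwise write $w=sw'$ with $s\in I$ and $w'<w$. Consider the projective line $\Lambda=\{a'\mid\pos(a,a')\le s\}$ and
\[
D'=\{(a',b)\in\Lambda\times G/B\mid\pos(a',b)\le w',\ \pos(b,c)=v\}.
\]
If $\pos(a,b)=t$, the function $\pos(\,\cdot\,,b)$ takes the value $\min(t,st)$ at one point of $\Lambda$ and the value $\max(t,st)$ at all others. By \eqref{lifting}, the second projection is therefore a proper map $D'\to D$ each of whose fibres is a point or $\Lambda$. So $H_c^*(D)\cong H_c^*(D')$.

Let $a_0\in\Lambda$ be the point with $\pos(a_0,c)=y_0:=\min(y,sy)$. After a translation we have $a_0=o$ and $c=\dot y_0o$. The simple root group belonging to $s$ then fixes $c$ and acts simply transitively on $\Lambda\setminus\{a_0\}$. Hence the part of $D'$ above $\Lambda\setminus\{a_0\}$ is a product with $\mathbb A^1$, and it is negligible. The part above $a_0$ is the variety $D$ for $(a_0,c,v,w')$. As $m(w,y)=m(w',y_0)$, this completes the induction.

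Now let $v=m(w,y)$. If $\pos(a,b)\le w$, then $y\le w*\pos(b,c)$, so $\pos(b,c)\ge v$. Thus the condition $\pos(b,c)=v$ may be replaced by $\pos(b,c)\le v$, and $D$ is projective. It lies in an affine cell, so it is finite. Since $H^0_c(D)=\FF_p$, it is a point.
\end{proof}

\seg\label{lang}
For the rest of this section fix $x\in{}^JW$ and $w\in W$. Write $Y=Y(x,w)$, $\gamma=\gamma_{x,w}$ and $\theta=\theta_x$.

Let $u\in W_J$. The group $V_u=\prod_{\alpha\in\Inv(u)}U_\alpha$ acts simply transitively on $C_u$. It fixes $\dot xo$, and so it preserves the cell
\[
C'_u=f(C_u)=\{b\in G/B\mid\pos(b,\dot xo)=\delta(u)\}.
\]
We obtain a variant of the Lang map,
\[
\lambda\colon V_u\longrightarrow C'_u,\qquad n\longmapsto n^{-1}f(na_u).
\]

\begin{stmt}{Lemma}
The preimage under $\lambda$ of a negligible subvariety is negligible. Every fibre of $\lambda$ has $q^e$ points, where $e$ is the cardinality of the largest $\theta$-stable subset of $\Inv(u)$.
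\end{stmt}

\begin{proof}
Let $\psi\colon U_J\to U_K$ be the homomorphism $n\mapsto\dot x^{-1}n\dot x\in U$ followed by the projection $U\to U_K$. Put $a'=\varphi(\dot u)^{-1}o$. The unipotent radical of $P_K$ acts trivially on $P_K/B$, so
\[
\lambda(n)=\dot x\,\psi(n)^{-1}\varphi(n)\,a'.
\]
Choose isomorphisms $\epsilon_\alpha\colon\mathbb G_a\to U_\alpha$ and order $\Inv(u)$ by increasing height. Writing points as $\prod\epsilon_\alpha(t_\alpha)$ and as $\dot x\prod\epsilon_{\delta(\alpha)}(t'_\alpha)\,a'$ gives coordinates on $V_u$ and on $C'_u$, both indexed by $\Inv(u)$.

Let $U_K^h\subset U_K$ be generated by the root groups of height $\ge h$. The $t'_\alpha$ with $\hgt(\alpha)\le h$ are coordinates on the quotient of $U_Ka'$ by $U_K^{h+1}$. A root group of height $h$ is central in $U_K/U_K^{h+1}$. If it is $U_{\delta(\alpha)}$ with $\alpha\in\Inv(u)$, it therefore acts on this quotient by translation of $t'_\alpha$. Otherwise it fixes $a'$ and acts trivially. Both $\varphi$ and, by \eqref{height}, $\psi$ map $U_\alpha$ into $U_K^{\hgt(\alpha)}$. It follows that $\lambda$ has the form
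\[
t'_\alpha=c_\alpha t_\alpha^q-d_\alpha t_{\theta(\alpha)}+r_\alpha .
\]
Here $c_\alpha\ne0$, and $r_\alpha$ is a polynomial in the coordinates of height less than $\hgt(\alpha)$. The middle term occurs, with $d_\alpha\ne0$, exactly when $\theta(\alpha)$ lies in $\Inv(u)$ and has the same height as $\alpha$.

The first two terms define an endomorphism $\lambda_h$ of the vector group whose coordinates are the $t_\alpha$ of height $h$. The roots of height $h$ in $\Inv(u)$ split into complete $\theta$-orbits and maximal strings $\alpha,\theta(\alpha),\dots,\theta^j(\alpha)$ which are not complete orbits. At a point of the kernel of $\lambda_h$, the coordinates of such a string vanish, as one sees starting from its last root. An orbit of size $j$ leads to a single equation $t=ct^{q^j}$ with $c\ne0$, which has $q^j$ solutions. By \eqref{roots}, every $\theta$-orbit in $\Inv(u)$ has constant height. So the $\lambda_h$ are isogenies, and the product of the numbers of points in their kernels is $q^e$.

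Replace the coordinates $t_\alpha$ by the $t'_\alpha$ one height at a time, starting with the largest. This writes $\lambda$ as a composite of isomorphisms and of the maps $\mathrm{id}\times\lambda_h$. Each $\lambda_h$ is a torsor under a finite $p$-group followed by a finite bijective morphism. Now apply \eqref{cohomology}.
\end{proof}

\seg\label{components}
Let $A$ be the union of the sets $Y\cap C_u$ for $u\in\Fix(x,w)$.

\begin{stmt}{Proposition}
For $u\in\Fix(x,w)$ the set $Y\cap C_u$ has $q^{e_x(u)}$ points. Every connected component of $Y$ contains exactly one point of $A$. The same holds for the connected components of $Y\cap\overline{C_v}$, for every $v\in W_J$.
\end{stmt}

\begin{proof}
Let $u\in W_J$ and $D_u=\{b\in C'_u\mid\pos(a_u,b)\le w\}$. For $n\in V_u$ we have $\pos(na_u,f(na_u))=\pos(a_u,\lambda(n))$. Hence $Y\cap C_u\cong\lambda^{-1}(D_u)$. Apply \eqref{schubert} with $a=a_u$, $c=\dot xo$ and $y=ux$. It shows that $D_u$ is a point if $m(w,ux)=\delta(u)$, that is, if $u\in\Fix(x,w)$, and that $D_u$ is negligible otherwise. By \eqref{lang} and \eqref{roots}, $Y\cap C_u$ has $q^{e_x(u)}$ points in the first case and is negligible in the second.

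Let $Y'=Y\cap\overline{C_v}$; for $v=w_{0,J}$ this is $Y$. The variety $Y'\setminus A$ has a stratification by negligible varieties and is therefore negligible. As $Y'$ is projective, the restriction $H^0(Y',\FF_p)\to H^0(Y'\cap A,\FF_p)$ is bijective. This is the assertion on components.
\end{proof}

For $J=I$ the variety $Y$ is the closure of a Deligne--Lusztig variety, and the proposition reduces to the known count of its components, cf.\ \cite{BR}.

\seg\label{open}
It remains to decide to which component a given point belongs. We use that Frobenius contracts a neighbourhood of an invariant subvariety, an idea familiar from the trace formula, cf.\ \cite{Va}.

\begin{stmt}{Lemma}
Let $u\in\Fix(x,w)$, let $u^+$ be as in \eqref{beta}, and put $S=\overline{C_{u^+}}$. Then $Y\cap S$ is open and closed in $Y$.
\end{stmt}

\begin{proof}
Let $\Sigma=\{b\in G/B\mid\pos(b,\dot xo)\le w*\delta(u^+)\}$. This is a Schubert variety for the Borel subgroup $B'=\dot xB\dot x^{-1}$. By \eqref{positions} and $\beta(u^+)=u^+$ we have $\Sigma\cap X=S$ as sets.

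This is also an equality of schemes. Let $\mathrm{pr}\colon G/B\to G/P_J$ be the projection and $\Omega$ the $B'$-orbit of $\mathrm{pr}(o)$. Then $\mathrm{pr}^{-1}(\overline\Omega)$ is a Schubert variety for $B'$, and intersections of Schubert varieties are reduced \cite[Theorem 2.2.5 and Proposition 1.2.1]{BK}. So $\Sigma\cap\mathrm{pr}^{-1}(\Omega)$ is reduced. A subgroup of $B'$ acts simply transitively on $\Omega$, so this scheme is isomorphic to $\Omega\times(\Sigma\cap X)$. Hence $\Sigma\cap X$ is reduced.

Suppose that $Y\cap S$ is not open in $Y$. Then there is a point $b\in Y(k[[t]])$ whose special point lies in $S$ and whose generic point does not. Let $r\ge1$ be maximal such that $b$ lies in $S$ modulo $t^r$. The map $f$ is the $q$-Frobenius followed by a closed embedding. Hence $f(b)$ lies in the reduced variety $f(S)=\overline{C'_{u^+}}$ modulo $t^{qr}$.

Write $b=go$ and $f(b)=g'o$ with $g,g'\in G(k[[t]])$. Then $g^{-1}g'$ lies in $\overline{BwB}$, and $g'^{-1}\dot x$ lies in $\overline{B\delta(u^+)B}$ modulo $t^{qr}$. By \eqref{product}, multiplication is a morphism from the product of these two varieties to $\overline{B(w*\delta(u^+))B}$. Thus $b$ lies in $\Sigma\cap X=S$ modulo $t^{qr}$. This contradicts the choice of $r$.
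\end{proof}

\seg\label{flow}
\begin{segstmt}{Proposition}
Let $b\in Y\cap C_v$. The point of $A$ in the connected component of $b$ lies in $C_u$ for $u=\gamma^\infty(v)$.
\end{segstmt}

\begin{proof}
The limit exists by \eqref{meets}. Let $a$ be the point in question, say $a\in C_u$. The component of $b$ in $Y\cap\overline{C_v}$ contains a point of $A$, which must be $a$. So $u\le v$. By \eqref{open}, the component of $a$ in $Y$ lies in $\overline{C_{u^+}}$. So $v\le u^+$, and \eqref{basin} gives $\gamma^\infty(v)=u$.
\end{proof}

\section{The specialization order on the normalization}

\seg\label{stein}
Fix $w\in{}^JW$ and let $\nu\colon\widetilde G^w\to\overline{G^w}$ be the normalization. By \eqref{components} and \eqref{hat}(2), the image of $\pi\colon\Ycal_{\hat w}\to G$ is $\overline{G^w}$. As $\Ycal_{\hat w}$ is normal, $\pi$ lifts to a proper surjective $E$-equivariant morphism
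\[
\tilde\pi\colon\Ycal_{\hat w}\longrightarrow\widetilde G^w.
\]
The next lemma is the form of Koskivirta's result \cite{Ko} that we need.

\begin{stmt}{Lemma}
The fibres of $\tilde\pi$ are connected.
\end{stmt}

\begin{proof}
Over the smooth open subset $G^w$ this follows from \eqref{components} and \eqref{hat}(3). So the finite part of the Stein factorization of $\tilde\pi$ is a generically bijective morphism of irreducible varieties. The extension of function fields is then purely inseparable. As $\widetilde G^w$ is normal, the finite part is bijective.
\end{proof}

For $x\in{}^JW$ we may therefore identify $\nu^{-1}(\dot x)$ with $\pi_0(Y)$, where $Y=Y(x,\hat w)$. Part (1) of Theorem 2 now follows from \eqref{components}.

\seg\label{orbits}
\emph{Proof of Theorem 2\,(2).}
By \eqref{zip}(3), the $E$-orbits above $G^x$ correspond to the orbits of $H_x$ on $\pi_0(Y)$, where $H_x$ acts on $X$ by left translation. Write $\Theta=\Theta_x$. The group $\Gamma=U_{J_x}^\Theta$ is a Sylow $p$-subgroup of $H_x$ with normalizer $(B\cap L_{J_x})^\Theta$, see \cite[Corollary 24.11]{MT}.

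The group $\Gamma$ preserves each cell $C_u$, so the bijection $A\to\pi_0(Y)$ is $\Gamma$-equivariant. Let $u\in\Fix(x,\hat w)$. By \eqref{roots}(2), the connected unipotent group $V_u\cap U_{J_x}$ is $\Theta$-stable of dimension $e_x(u)$. Its group of $\Theta$-fixed points has order $q^{e_x(u)}$ and acts freely on $Y\cap C_u$. Hence $Y\cap C_u=\Gamma a_u$. The components fixed by $\Gamma$ are thus those of the points $a_u$ with $e_x(u)=0$.

It remains to see that $\Gamma$ has exactly one fixed point in each $H_x$-orbit. Each orbit contains the component of some $a_u$ with $u\in\Fix(x,\hat w)$. The stabilizer of $a_u$ in $L_{J_x}$ is a Borel subgroup, which is $\Theta$-stable by \eqref{roots}(2). All $\Theta$-stable Borel subgroups of $L_{J_x}$ are conjugate under $H_x$. So the orbit has the form $H_x/R$, where $R$ contains the normalizer of $\Gamma$. If $\Gamma$ fixes $hR$, then $h^{-1}\Gamma h$ and $\Gamma$ are Sylow subgroups of $R$. Thus $hr$ normalizes $\Gamma$ for some $r\in R$, and $h\in R$.

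We conclude that the orbits above $G^x$ are the
\[
O(x,u)=E\cdot\tilde\pi(\dot x,a_u),\qquad u\in\Fix(x,\hat w),\quad e_x(u)=0,
\]
and that these are distinct.\hfill$\square$

\seg
\emph{Proof of Theorem 2\,(3).}
We have $y\le\hat w$, and $\ell(y)=\ell(x')$ by \eqref{samelength}. So $\Ycal_y$ is a closed irreducible $E$-stable subvariety of $\Ycal_{\hat w}$ of dimension $\dim G^{x'}=\dim O(x',u')$. It contains $(\dot x',a_{u'})$. Therefore
\[
\tilde\pi(\Ycal_y)=\overline{O(x',u')}.
\]
Hence $O(x,u)$ lies in this closure if and only if $Y(x,y)$ meets the component of $a_u$ in $Y(x,\hat w)$.

Write $\gamma=\gamma_{x,\hat w}$ and $\eta=\gamma_{x,y}$. Since $e_x(u)=0$, the only point of $Y(x,\hat w)\cap C_u$ is $a_u$. By \eqref{flow}, our condition says that there is a $v\in W_J$ with
\begin{equation}\label{condition}
Y(x,y)\cap C_v\ne\emptyset\qquad\text{and}\qquad\gamma^\infty(v)=u.
\end{equation}
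From $y\le\hat w$ we get $\gamma\le\eta$ pointwise. So $u\le\eta(u)$, and $v_0=\eta^\infty(u)$ is defined. Also $\gamma(v_0)\le\eta(v_0)=v_0$, so $\gamma^\infty(v_0)$ is defined.

If $v$ satisfies \eqref{condition}, then $\gamma(v)\le\eta(v)\le v$ by \eqref{meets}, and hence $u\le v$. Iterating $\eta$ gives $u\le v_0\le v$. Iterating $\gamma$ then gives $\gamma^\infty(v_0)=u$. Conversely, if $\gamma^\infty(v_0)=u$, then $v_0\ne\infty$. So $v_0\in\Fix(x,y)$ and $a_{v_0}\in Y(x,y)$, and $v_0$ satisfies \eqref{condition}.\hfill$\square$

\seg\label{unibranch}
\begin{segstmt}{Corollary}
Let $Z^x\subset\overline{Z^w}$, and let $\gamma$ and $\beta$ be the maps of Section 1 for the pair $(x,\hat w)$. The following assertions are equivalent:
\begin{enumerate}
\item $\overline{Z^w}$ is unibranch at the points of $Z^x$.
\item $\Fix(x,\hat w)$ has exactly one element.
\item $\gamma^\infty(1)=\gamma^\infty(\beta^N(w_{0,J}))$.
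\end{enumerate}
\end{segstmt}

\begin{proof}
There is at least one orbit above $Z^x$, so some fixed point has $e_x(u)=0$. Hence $b_{x,w}(q)=1$ is equivalent to (2). The two sides of (3) are the least and the greatest fixed point, by \eqref{least} and \eqref{beta}.
\end{proof}

Condition (3) and the criteria in Theorems 1 and 2\,(3) each require $O(N+1)$ evaluations of the maps $m$, $M$, $*$ and $\delta^{\pm1}$. Each evaluation takes $O(\ell(w_0))$ multiplications by simple reflections and comparisons of lengths. So all three tests run in time polynomial in the rank of $G$.

\section{Applications to Ekedahl--Oort strata}

\seg
Let $S$ be as in the corollary of the introduction, with sufficiently small level away from $p$. Let $G$ be the associated reductive group over $\FF_p$ and $J$ the type of the Hodge filtration. Zhang \cite{Zh} constructs a smooth morphism from $S$ to the stack of $G$-zips, which is $[E\backslash G]$. The stratum $S^w$ is the preimage of $[E\backslash G^w]$.

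Closures and normalizations commute with smooth base change. So $\overline{S^w}$ is the preimage of $[E\backslash\overline{G^w}]$, and its normalization is the pullback of $[E\backslash\widetilde G^w]$. The corollary follows from Theorems 1 and 2.

\seg
For the moduli space of principally polarized abelian varieties of dimension $g$ with level structure, $W$ is of type $C_g$. We have $J=K=\{s_1,\dots,s_{g-1}\}$, $\delta(s_i)=s_{g-i}$ and $\dim S^w=\ell(w)$, cf.\ \cite[Section 6]{We}.

Take $g=3$ and $w=s_3s_2s_1s_3$. Then $S^w$ is the only stratum of dimension $4$, and its closure is the locus of $p$-rank at most $1$. Here $J_w=\emptyset$, so $\hat w=w$. The table lists $\gamma_{x,w}(u)$ for two choices of $x$.
\[
\begin{array}{l|cccccc}
u&1&s_1&s_2&s_1s_2&s_2s_1&s_1s_2s_1\\ \hline
x=s_3s_2s_1&1&s_1&s_1s_2&\infty&s_1s_2&\infty\\
x=s_3s_2&1&s_1&s_1&\infty&s_1&\infty
\end{array}
\]
In both cases $\Fix(x,w)=\{1,s_1\}$.

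For $x=s_3s_2s_1$ we have $J_x=\{s_1\}$. So there are $1+p$ branches, and they form a single orbit. This stratum contains the products of an ordinary elliptic curve and a superspecial surface, and the count agrees with the classical $p+1$ branches of the supersingular locus for $g=2$.

For $x=s_3s_2$ we have $J_x=\emptyset$. So the locus of $p$-rank at most $1$ has exactly two branches along the two-dimensional stratum, whatever the value of $p$. No automorphism of the $G$-zip interchanges them.

\end{document}
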